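\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\title[A short proof of well-posedness with degenerate dispersion]{A short proof of local well-posedness for a quasilinear Schr\"odinger equation with degenerate dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the local well-posedness theorem of Harrop-Griffiths and Marzuola for a quasilinear Schr\"odinger equation whose dispersion vanishes with the solution. The solution is obtained as the limit of a time-stepping scheme in the original variables. The argument applies to a strictly larger class of initial data.
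\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{QLS}\tag{QLS}
\begin{cases}
iu_t = \bar u(uu_x)_x + \mu |u|^2 u,\smallskip\\
u(0,x) = u_0(x),
\end{cases}
\end{equation}
for a complex-valued function $u$ of $t\geq0$ and $x\in\R$, with $\mu\in\{-1,0,1\}$. For $\mu=1$ it is a formal continuum limit~\cite{CMOS} of the toy model for energy transfer introduced in~\cite{CKSTT}. Its formal invariants include the mass, momentum and energy
\[
M[u] := \int|u|^2\,dx,\qquad P[u] := \Im\int u\bar u_x\,dx,\qquad H[u] := \int|uu_x|^2\,dx-\frac\mu2\int|u|^4\,dx.
\]

The coefficient of $u_{xx}$ in \eqref{QLS} is $|u|^2$, so the general theory of quasilinear Schr\"odinger equations (e.g.~\cite{KPV}) does not cover data with zeros. In fact, Jeong and Oh~\cite{JO} showed that near such data the problem is ill-posed in standard spaces of high regularity. Yet some of the most natural solutions do vanish. When $\mu=1$, Germain, Harrop-Griffiths and Marzuola~\cite{GHM-compactons} proved that the energy at fixed mass is minimized by the compact breather
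\begin{equation}\label{breather}
u(t,x) = e^{-i\omega t}\sqrt{2\omega}\,\cos\bigl(\tfrac x{\sqrt2}\bigr)\,\mathbf 1_{\{|x|<\pi/\sqrt2\}},\qquad\omega>0.
\end{equation}
Harrop-Griffiths and Marzuola~\cite[Theorem~1.2]{HM} then established local well-posedness for a set $S$ of compactly supported data that includes \eqref{breather}. Theirs is the only proof of this result that we know of, and our purpose is to give a simpler one.

Fix $x_0>0$ and let $I := (-x_0,x_0)$. We call $u\colon\R\to\C$ \emph{admissible} if it is smooth and non-zero on $I$, vanishes outside $I$, and satisfies
\begin{equation}\label{decay}
\int_{-x_0}^0\frac{dx}{|u|} = \int_0^{x_0}\frac{dx}{|u|} = \infty.
\end{equation}
Following~\cite{HM}, we attach to such a function a vector field and a logarithmic derivative on $I$,
\[
D := |u|\partial_x\qquad\text{and}\qquad w := \frac{Du}u = \frac{\bar uu_x}{|u|}.
\]

\begin{df}
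For $\Lambda\geq1$, let $\cA_\Lambda$ be the set of admissible functions for which
\[
\|D^nw\|_{L^\infty}\leq\Lambda^{n+1}n!\quad\text{for all }n\geq0,
\]
and let $\cA := \bigcup_{\Lambda\geq1}\cA_\Lambda$.
\end{df}

We recall the definition of $S$ in Section~\ref{sect:S}, where we check that $S\subsetneq\cA$. The following result therefore contains \cite[Theorem~1.2]{HM}:

\begin{thm}[Local well-posedness of \eqref{QLS}]\label{thm:main}
Let $x_0>0$ and $\Lambda\geq1$. There is a time $T=T(x_0,\Lambda)>0$ so that the following hold for every $u_0\in\cA_\Lambda$:
\begin{enumerate}
\item There is exactly one distributional solution of \eqref{QLS} satisfying
\begin{equation}\label{class}
u\in C([0,T];L^2)\cap C([0,T]\times\R),\qquad u_x,\ (\tfrac12u^2)_{xx}\in C([0,T];L^\infty).
\end{equation}
\item For every $t\in[0,T]$ we have $u(t)\in\cA_{33\Lambda^2}$. In particular, $u(t)$ is smooth and non-zero on $I$ and has support $\bar I$. The mass, momentum and energy are conserved.
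\item If $v$ is the solution with initial data $v_0\in\cA_\Lambda$, then
\[
\sup_{t\in[0,T]}\|u(t)-v(t)\|_{L^2}\leq2\|u_0-v_0\|_{L^2}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The sets $\cA_\Lambda$ increase with $\Lambda$, so part (3) applies to any two elements of $\cA$. The proof also shows that data in $S$ remain in $S$ for a short time; see Remark~\ref{rem:S}.
\end{rem}

\subsection*{Outline of the proof}
The proof in~\cite{HM} passes to a time-dependent coordinate $y$ in which $D=\partial_y$. This turns \eqref{QLS} into a semilinear system for $u$ and $w$, transported by a velocity that is unbounded in $y$. The system is regularized and solved in analytic spaces, using paraproduct and commutator bounds and separate estimates for the low and high frequencies of $w$. One must then recover the relation between $u$ and $w$ and invert the change of coordinates.

We instead keep the variable $x$ and the single unknown $u$. On $I$ the equation reads $u_t=Nu$, where $N=-iDw+\text{lower order terms}$. We advance time by a step $h>0$ using the formula
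\begin{equation}\label{step}
u^+ := u\exp\Bigl(h\,(1+ihD^2)^{-1}N\Bigr).
\end{equation}
This is Euler's method for $\log u$, implicit in the leading term. The field $D$ is frozen during the step, so the inverse in \eqref{step} is an explicit convolution.

We measure $w$ by a power series $\|w\|_\sigma=\sum_n\frac{\sigma^n}{n!}\|D^nw\|_X$, for a suitable algebra norm $X$. The whole construction rests on one estimate (Proposition~\ref{prop:step}): a step decreases the radius $\sigma$ by $O(h)$ and increases the norm by $O(h)$. The delicate point is that the norm depends on $u$, and that a step multiplies $D$ by a factor involving $Dw$. However, the resulting loss of radius is only an \emph{integral} in $\sigma$ of the size of this perturbation (Lemma~\ref{lem:change}), and the integration recovers the derivative. Induction and the Arzel\`a--Ascoli Theorem then produce a solution. No transport term appears, and there is no system to reconcile or coordinate change to undo. Beyond Arzel\`a--Ascoli, the proof of Theorem~\ref{thm:main} uses only calculus.

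Several ingredients are borrowed. From~\cite{HM} we take the objects $D$, $w$ and $y$, the use of a shrinking radius of analyticity, and the $L^2$ estimate for differences; a coordinate flattening the degeneracy was used earlier for a KdV-type equation in~\cite{GHM-KdV}. Power series norms go back to Cauchy's method of majorants, of which Lemma~\ref{lem:change} is an instance, and we use them in the form of the generator functions of Grenier and Nguyen~\cite{GN}. The norm $X$ is a uniformly local Sobolev norm in the sense of Kato~\cite{Kato}. Building solutions from a one-step bound, in the original variables and with solution-dependent norms, follows the strategy of Ifrim and Tataru~\cite{IT-vacuum,IT-primer}. Carles and Gallo~\cite{CG} used shrinking analytic norms to control a time discretization of a semilinear Schr\"odinger equation.

In Section~\ref{sect:reform} we define the norms, state the one-step estimate and discuss the set $S$. Section~\ref{sect:prelim} contains three short lemmas, from which we deduce the one-step estimate in Section~\ref{sect:step}. Theorem~\ref{thm:main} is proved in Section~\ref{sect:main}.

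\section{Reformulation of the problem}\label{sect:reform}

\subsection{The equation on $I$}
Let $u$ be admissible. From $Du=wu$ and $D|u|=|u|\Re w$ we obtain, on $I$,
\begin{equation}\label{derivs}
u_x=\frac u{|u|}\,w,\qquad\bigl(\tfrac12u^2\bigr)_{xx}=\frac{u^2}{|u|^2}\bigl(Dw+2w^2-w\Re w\bigr).
\end{equation}
Thus, on $I$, the equation \eqref{QLS} is equivalent to
\begin{equation}\label{N}
u_t=Nu,\qquad\text{where}\quad N := -i(Dw+F)\quad\text{and}\quad F := 2w^2-w\Re w+\mu|u|^2.
\end{equation}
If $w$ is bounded, then $u$ is Lipschitz on $I$, and its limits at $\pm x_0$ vanish by \eqref{decay}. Hence
\begin{equation}\label{usup}
|u(x)|\leq\|w\|_{L^\infty}\,(x_0-|x|)\quad\text{for }x\in I.
\end{equation}

\subsection{Function spaces}
By \eqref{decay}, the map
\[
y(x) := \int_0^x\frac{d\zeta}{|u(\zeta)|}
\]
is a diffeomorphism from $I$ onto $\R$, and $D=\partial_y$. We freely regard functions on $I$ as functions of $y$. For $a\in\R$ let $\chi_a(y) := (1+(y-a)^2)^{-1}$, so that $|D\chi_a|\leq\chi_a$ and $\int\chi_a\,dy=\pi$. For smooth $f\colon I\to\C$ and $\sigma\geq0$ we define
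\[
\|f\|_X := 2\sup_{a\in\R}\Bigl(\int\bigl(|f|^2+|Df|^2\bigr)\chi_a\,dy\Bigr)^{\frac12},\qquad
\|f\|_\sigma := \sum_{n=0}^\infty\frac{\sigma^n}{n!}\|D^nf\|_X.
\]
These norms depend on $u$. They are invariant under conjugation and under translations in $y$. If $\|f\|_\tau<\infty$, then $\sigma\mapsto\|f\|_\sigma$ is non-decreasing and convex on $[0,\tau]$, and
\begin{equation}\label{dsigma}
\frac d{d\sigma}\|f\|_\sigma=\|Df\|_\sigma<\infty\quad\text{for }0\leq\sigma<\tau.
\end{equation}

\subsection{The time step}
Given $h>0$, we set $\lambda := \sqrt h\,e^{-i\pi/4}$ and
\[
Rf(y) := \frac1{2\lambda}\int e^{-|y-z|/\lambda}f(z)\,dz.
\]
The kernel has $L^1$-norm $\sqrt2$, and it is a fundamental solution of $1-\lambda^2\partial_y^2=1+ihD^2$. So, on functions with bounded $y$-derivatives of all orders, $R$ commutes with $D$ and
\begin{equation}\label{resolvent}
R=1-ihRD^2.
\end{equation}
We define $u^+ := u\,e^{hRN}$ on $I$, as in \eqref{step}, and $u^+ := 0$ elsewhere. Objects built from $u^+$ in place of $u$ carry a superscript $+$. Our main estimate is the following:

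\begin{prop}[One step]\label{prop:step}
For every $K\geq1$ there is a constant $L=L(K,x_0)\geq1$ with the following property. If $u$ is admissible, $\|w\|_\tau\leq K$ and $0<2Lh\leq\tau\leq1$, then $u^+$ is admissible and
\[
\|w^+\|^+_{\tau-2Lh}\leq\|w\|_\tau+Lh.
\]
\end{prop}

\begin{ex}[The compact breather]
For \eqref{breather} we have $|u|=\sqrt{2\omega}\sech(\sqrt\omega y)$ and $w=-\sqrt\omega\tanh(\sqrt\omega y)$, as computed in~\cite{HM}. Then $N=-i\omega$, so $u^+=e^{-i\omega h}u$ and the scheme is exact.
\end{ex}

\subsection{The initial data set $S$}\label{sect:S}
Write $U$ and $W$ for $u$ and $w$ as functions of $y$. The set $S$ of~\cite{HM} consists of the admissible $u\in L^2$ for which, with some $0<s\leq\frac12$ and $0<\tau_0\leq1$, the functions $U$ and $e^{\pm i\tau_0\partial_y}U$ lie in $H^s$, and the functions $W$ and $e^{\pm i\tau_0\partial_y}W$ lie in $\{f\in L^\infty:f_y\in H^{s-\frac12}\}$.

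\begin{lem}
We have $S\subsetneq\cA$.
\end{lem}
\begin{proof}
Let $u\in S$ and $0<\tau<\tau_0$. Then $W$ is bounded, and $e^{\tau|\xi|}\widehat{W_y}\in L^1\cap L^2$ by the Cauchy--Schwarz inequality. Since $|\xi|^n\leq n!\,\tau^{-n}e^{\tau|\xi|}$, we get
\begin{equation}\label{Sbound}
\|\partial_y^{n+1}W\|_{L^\infty}+\|\partial_y^{n+1}W\|_{L^2}\leq Cn!\,\tau^{-n}\quad\text{for all }n\geq0,
\end{equation}
and so $u\in\cA$. To see that the inclusion is strict, take $U=\frac{2x_0}\pi e^{i\sin y}\sech y$ and $x=\int_0^y|U|$. Then $W=i\cos y-\tanh y$ is bounded and holomorphic for $|\Im y|<1$, so $u\in\cA$ by Cauchy's estimates. But $W_y\notin L^2$, which violates \eqref{Sbound}.
\end{proof}

\section{Some preliminary estimates}\label{sect:prelim}

Throughout this section $u$ is a fixed admissible function.

\begin{lem}[Products]\label{lem:product}
We have
\begin{gather}
2\|f\|_{L^\infty}\leq\|f\|_X\leq4\bigl(\|f\|_{L^\infty}+\|Df\|_{L^\infty}\bigr),\label{sobolev}\\
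\|fg\|_\sigma\leq\|f\|_\sigma\|g\|_\sigma,\qquad\|e^gf\|_\sigma\leq e^{\|g\|_\sigma}\|f\|_\sigma.\label{product}
\end{gather}
Further, if $\|w\|_\tau\leq K$ and $\tau\leq1$, then $\|u\|_\tau\leq4e^K(1+K)Kx_0$.
\end{lem}
\begin{proof}
The upper bound in \eqref{sobolev} follows from $\int\chi_a\,dy=\pi$. For the lower bound, we integrate $D(\chi_a|f|^2)$ on each side of $y=a$ to get
\[
|f(a)|^2\leq\tfrac12\int\bigl(|f|^2+2|f||Df|\bigr)\chi_a\,dy\leq\tfrac14\|f\|_X^2.
\]
Writing $(fg,D(fg))=f\,(g,Dg)+g\,(0,Df)$, we deduce that
\[
\|fg\|_X\leq\|f\|_{L^\infty}\|g\|_X+\|g\|_{L^\infty}\|f\|_X\leq\|f\|_X\|g\|_X.
\]
The Leibniz rule now gives the first bound in \eqref{product}, and expanding $e^g$ gives the second.

Finally, let $\Phi(\sigma)$ be any partial sum of the series for $\|u\|_\sigma$. As $Du=wu$, the Leibniz rule shows that $\Phi$ is finite and that $\Phi'\leq K\Phi$ on $[0,\tau]$. By \eqref{usup} and \eqref{sobolev} we have $\Phi(0)\leq4(1+K)Kx_0$, and the last claim follows.
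\end{proof}

The next lemma is the only place where we need the norm $X$ to be based on $L^2$.

\begin{lem}[The resolvent]\label{lem:R}
If $\|f\|_s<\infty$ for all $s<\tau$, then for $0\leq\sigma<\tau$ we have
\[
\|Rf\|_\sigma\leq2\|f\|_\sigma\qquad\text{and}\qquad\|Rf\|_\sigma\leq\|f\|_\sigma+2h\|Df\|_\sigma.
\]
\end{lem}
\begin{proof}
As $R$ commutes with $D$, it is enough to prove these bounds in the norm $X$. The first follows from Minkowski's inequality and translation invariance. For the second, let $G := (f,Df)$ and $V := RG$, so that $V+ihD^2V=G$. We multiply by $\chi_a\bar V$, integrate by parts and take the real part. The term $ih\int|DV|^2\chi_a\,dy$ drops out, and since $|D\chi_a|\leq\chi_a$ we are left with
\[
\int|V|^2\chi_a\,dy\leq\int\bigl(|G|+h|DV|\bigr)|V|\,\chi_a\,dy.
\]
By the Cauchy--Schwarz inequality, $\|Rf\|_X\leq\|f\|_X+h\|RDf\|_X\leq\|f\|_X+2h\|Df\|_X$.
\end{proof}

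It remains to compare the norms defined by two different functions.

\begin{lem}[Change of vector field]\label{lem:change}
Suppose that $\|\psi\|_s$ and $\|f\|_s$ are finite for all $s<\tau$, and let $0\leq\sigma<\tau$. Then $u^+ := ue^\psi$ is admissible, and
\[
\|f\|^+_r\leq e^{3\|\psi\|_{L^\infty}}\|f\|_\sigma\qquad\text{whenever}\qquad0\leq r\leq\sigma-\int_0^\sigma\|\psi\|_s\,ds.
\]
\end{lem}
\begin{proof}
Let $\gamma := \|\psi\|_{L^\infty}$. As $\gamma<\infty$, the function $u^+$ is admissible. We have $D^+=e^{\Re\psi}D$ and $dy^+=e^{-\Re\psi}dy$. Hence, on passing from $u$ to $u^+$ in the definition of the norm $X$, the first factor of the integrand grows by at most $e^{2\gamma}$, the weight centered at a given point of $I$ by at most $e^{2\gamma}$, and the measure by at most $e^\gamma$. Therefore
\begin{equation}\label{base}
\|\cdot\|_X^+\leq e^{3\gamma}\|\cdot\|_X.
\end{equation}

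Next, let $f_n := (D^+)^nf$. By \eqref{product} we have
\begin{equation}\label{recursion}
\|f_{n+1}\|_s\leq e^{\|\psi\|_s}\|Df_n\|_s,
\end{equation}
so by \eqref{dsigma} and induction all of these norms are finite for $s<\tau$. For an integer $J\geq1$ and $0\leq s\leq\sigma$, set
\[
\rho(s) := \int_s^\sigma e^{-\|\psi\|_{s'}}\,ds'\qquad\text{and}\qquad\Theta(s) := \sum_{n=0}^J\frac{\rho(s)^n}{n!}\|f_n\|_s.
\]
From \eqref{dsigma} and \eqref{recursion},
\[
\Theta'(s)=\sum_{n=0}^J\frac{\rho(s)^n}{n!}\|Df_n\|_s-e^{-\|\psi\|_s}\sum_{n=0}^{J-1}\frac{\rho(s)^n}{n!}\|f_{n+1}\|_s\geq0.
\]
Consequently,
\[
\sum_{n=0}^J\frac{\rho(0)^n}{n!}\|f_n\|_X=\Theta(0)\leq\Theta(\sigma)=\|f\|_\sigma.
\]
The inequality $e^{-z}\geq1-z$ shows that $\rho(0)\geq r$. We conclude by applying \eqref{base} to each $f_n$ and letting $J\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{sect:step}

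In this section all constants, including the implicit ones, depend only on $K$ and $x_0$. In particular they do not depend on $L\geq1$, which will be chosen last. We write $m(s) := \|w\|_s$ and $\psi := hRN$, and recall that $m'(s)=\|Dw\|_s$ for $s<\tau$.

For such $s$, Lemma~\ref{lem:product} and the identity $D|u|^2=2|u|^2\Re w$ give
\[
\|F\|_s\lesssim1\qquad\text{and}\qquad\|DF\|_s\lesssim1+m'(s).
\]
Lemma~\ref{lem:R} then yields
\begin{equation}\label{psi}
\|\psi\|_s\lesssim h\bigl(1+m'(s)\bigr),\qquad\text{and hence}\qquad\int_0^\tau\|\psi\|_s\,ds\leq C_1h.
\end{equation}
In particular $u^+=ue^\psi$ is admissible. Using \eqref{resolvent}, we compute
\begin{equation}\label{wplus}
w^+=e^{\Re\psi}(w+D\psi)=e^{\Re\psi}\bigl(w-ihRD^2w-ihRDF\bigr)=e^{\Re\psi}\bigl(Rw-ihRDF\bigr).
\end{equation}
So $\|w^+\|_s<\infty$ for all $s<\tau$.

Now let $\sigma := \tau-Lh$ and $\delta := h(1+m'(\sigma))$. If $L\geq C_1$, then by \eqref{psi} we may apply Lemma~\ref{lem:change} with $f=w^+$ and $r=\tau-2Lh$. Combining it with \eqref{product}, \eqref{wplus} and Lemma~\ref{lem:R}, we obtain
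\begin{equation}\label{almost}
\|w^+\|^+_{\tau-2Lh}\leq e^{4\|\psi\|_\sigma}\Bigl(m(\sigma)+2hm'(\sigma)+2h\|DF\|_\sigma\Bigr)\leq e^{C_2\delta}\bigl(m(\sigma)+C_2\delta\bigr).
\end{equation}
On the other hand, the convexity of $m$ gives $Lh\,m'(\sigma)\leq m(\tau)-m(\sigma)$, that is,
\begin{equation}\label{convex}
m(\sigma)+L\delta\leq m(\tau)+Lh.
\end{equation}
In particular $\delta\leq K+1$. Since also $m(\sigma)\leq K$, the right-hand side of \eqref{almost} is at most $m(\sigma)+C_3\delta$. We choose $L := \max\{1,C_1,C_3\}$, and the proposition follows from \eqref{convex}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

\subsection{Existence}
Let $u_0\in\cA_\Lambda$. Implicit constants may now depend on $\Lambda$ and $x_0$. With $\tau := 1/(2\Lambda)$, the estimate \eqref{sobolev} gives
\[
\|w_0\|_\tau\leq8\Lambda^2\sum_{n=0}^\infty(n+1)2^{-n}=32\Lambda^2.
\]
Set $K := 33\Lambda^2$, take $L$ from Proposition~\ref{prop:step}, and let $0<T\leq\tau/(4L)$. For an integer $J\geq1$ we put $h := T/J$ and define $u_{k+1} := u_k^+$ for $0\leq k<J$. A subscript $k$ marks objects built from $u_k$. By Proposition~\ref{prop:step} and induction, each $u_k$ is admissible and, in its own norm,
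\[
\|w_k\|_{\tau-2Lkh}\leq32\Lambda^2+Lkh\leq K.
\]
As $\tau-2Lkh\geq\tau/2=1/(4\Lambda)$, it follows that $u_k\in\cA_K$ for all $0\leq k\leq J$.

By \eqref{N} and \eqref{usup}, every element of $\cA_K$ satisfies
\begin{equation}\label{Nbound}
\|D^nN\|_{L^\infty}\lesssim_n1\quad\text{for all }n\geq0.
\end{equation}
So \eqref{resolvent} gives $hR_kN_k=hN_k+O(h^2)$, and therefore
\begin{equation}\label{discrete}
u_k=u_0\exp\Bigl(h\sum_{j<k}N_j+O(h)\Bigr),
\end{equation}
uniformly on $I$. We also have $|u_{k+1}-u_k|\lesssim h$ and, by \eqref{discrete}, $|u_k|\approx|u_0|$.

Let $u^h$ be the function that equals $u_k$ at time $kh$ and is linear in $t$ between these times. As $|\partial_xu_k|=|w_k|\leq K$, the functions $u^h$ are uniformly Lipschitz on $[0,T]\times\R$, and they vanish for $x\notin I$. By the Arzel\`a--Ascoli Theorem, a subsequence converges uniformly as $J\to\infty$ to a continuous function $u$, with $|u|\approx|u_0|$.

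By induction on $n$, the function $\partial_x^nu_k$ is the product of $|u_k|^{-n}u_k$ with a fixed polynomial in $D_k^jw_k$ and $D_k^j\bar w_k$, $j<n$. It is therefore bounded on compact subsets of $I$, uniformly in $k$ and $J$. By interpolation, all $x$-derivatives of $u^h$ converge locally uniformly on $[0,T]\times I$. Thus every $\partial_x^nu$ is continuous there, and $u_k\to u(t)$ in $C^\infty(I)$ whenever $kh\to t$ along the subsequence. It follows that $u(t)\in\cA_K$. Passing to the limit in \eqref{discrete} by dominated convergence, we find
\[
u(t)=u_0\exp\Bigl(\int_0^tN(s)\,ds\Bigr)\quad\text{on }I.
\]
So $u$ solves \eqref{N}, and each $\partial_x^nu$ is continuously differentiable in $t$ on $[0,T]\times I$.

It remains to examine the endpoints. Since $|u|_t=|u|\Re N$, on $I$ we have
\[
\Bigl(\frac u{|u|}\Bigr)_t=i\frac u{|u|}\Im N,\qquad w_t=DN+w\Re N,\qquad(Dw)_t=D(w_t)+(Dw)\Re N.
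\]
These are all bounded, by \eqref{Nbound} and the fact that $u(t)\in\cA_K$. Hence both expressions in \eqref{derivs} are Lipschitz maps from $[0,T]$ to $L^\infty(I)$. By \eqref{usup}, the functions $u$ and $uu_x$ tend to zero at $\pm x_0$. So these expressions, extended by zero, are the distributional derivatives $u_x$ and $(\frac12u^2)_{xx}$ on the whole line. This proves \eqref{class}. The equation \eqref{QLS} holds on $I$ by \eqref{N}, and both of its sides vanish outside $I$.

\subsection{Conservation laws}
Let $u$ be any solution satisfying \eqref{class}, and put
\[
q := u^2\qquad\text{and}\qquad p := q_{xx}+2\mu q.
\]
The inequality $\|f\|_{L^\infty}^3\lesssim\|f\|_{L^2}^2\|f_x\|_{L^\infty}$ shows that $u,p\in C([0,T];L^\infty)$. The equation \eqref{QLS} becomes
\begin{equation}\label{peqn}
iu_t=\tfrac12\bar up,\qquad\text{whence}\qquad iq_t=|u|^2p.
\end{equation}
In particular $u\in C^1([0,T];L^2\cap L^\infty)$ and $q(t)\in L^1\cap W^{2,\infty}$. For any $d\in L^1\cap W^{2,\infty}$ the function $\bar dd_x$ vanishes at infinity, and so
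\begin{equation}\label{symmetric}
\Im\int\bar d\,(d_{xx}+2\mu d)\,dx=0.
\end{equation}
Taking $d=q$, we get $\frac d{dt}M[u]=\Im\int\bar qp\,dx=0$.

The solution constructed above has compact support, so we may also integrate by parts to obtain
\begin{align*}
P[u(t)]-P[u(s)]&=\Im\int\bigl(u(t)-u(s)\bigr)\bigl(\bar u_x(t)+\bar u_x(s)\bigr)\,dx,\\
H[u(t)]-H[u(s)]&=-\tfrac14\Re\int\bigl(q(t)-q(s)\bigr)\bigl(\bar p(t)+\bar p(s)\bigr)\,dx.
\end{align*}
Dividing by $t-s$, letting $s\to t$ and using \eqref{peqn}, we conclude that
\begin{align*}
\frac d{dt}P[u]&=-\tfrac12\Re\int p\,\bar q_x\,dx=-\tfrac14\int\bigl(|q_x|^2+2\mu|q|^2\bigr)_x\,dx=0,\\
\frac d{dt}H[u]&=\tfrac12\Re\int i|u|^2|p|^2\,dx=0.
\end{align*}

\subsection{Uniqueness and continuity of the solution map}
The following is a version of the energy estimate in \cite[Section~6.3]{HM}. It requires no assumption on the supports.

\begin{lem}\label{lem:difference}
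Let $u$ and $v$ be solutions of \eqref{QLS} satisfying \eqref{class}, and let $p$ and $\tilde p$ be the corresponding functions in \eqref{peqn}. Then, for $t\in[0,T]$,
\[
\|u(t)-v(t)\|_{L^2}\leq\|u(0)-v(0)\|_{L^2}\exp\Bigl(\tfrac14\int_0^t\|p+\tilde p\|_{L^\infty}\,ds\Bigr).
\]
\end{lem}
\begin{proof}
Let $z := u-v$ and $d := u^2-v^2=(u+v)z$. By \eqref{peqn},
\[
4iz_t=(\bar u+\bar v)(d_{xx}+2\mu d)+\bar z\,(p+\tilde p).
\]
We multiply by $\bar z$, integrate and take the imaginary part. By \eqref{symmetric} the first term on the right does not contribute, so
\[
\frac d{dt}\|z\|_{L^2}^2=\tfrac12\Im\int\bar z^2(p+\tilde p)\,dx\leq\tfrac12\|p+\tilde p\|_{L^\infty}\|z\|_{L^2}^2.
\]
Gronwall's inequality finishes the proof.
\end{proof}

Uniqueness is immediate. For the solutions constructed above, $|p|=2|N|$ on $I$ and $p=0$ outside $I$. By \eqref{Nbound}, we may therefore choose $T=T(x_0,\Lambda)$ so that $T\|p(t)\|_{L^\infty}\leq1$ for all $t\in[0,T]$ and all data in $\cA_\Lambda$. Lemma~\ref{lem:difference} then gives part (3) with the constant $e^{1/2}<2$, and Theorem~\ref{thm:main} is proved.\qed

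\begin{rem}[Persistence of $S$]\label{rem:S}
For $u_0\in S$ we may repeat the construction with $\|f\|_X$ replaced by $\|f\|_X+\|Df\|_{L^2(dy)}$. This norm is again submultiplicative. The new term is not increased by $R$, whose symbol is $(1-ih\xi^2)^{-1}$, and it grows by at most $e^{\gamma/2}$ in \eqref{base}. The upper bound in \eqref{sobolev} was applied only to $u$ and to the derivatives of $w_0$. For these, the new term is controlled by $\|Du\|_{L^2(dy)}^2=\int|w|^2|u|\,dx$ and by \eqref{Sbound}, respectively.

By Fatou's Lemma and uniqueness, the new norms $\|w(t)\|_\sigma$ and $\|u(t)\|_\sigma$ of the solution are then bounded for some $\sigma>0$, on a possibly shorter time interval. Since also $\|u\|_{L^2(dy)}^2=\int|u|\,dx<\infty$, expanding $e^{\pm i\sigma\partial_y}$ in a power series shows that $u(t)\in S$ on that interval.
\end{rem}

\end{document}
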